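\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dint}{\mathrm{d}}

\begin{document}

\title[Distortion in Unconstrained One-bit Compression]{A Short Proof of the Distortion Bounds for Unconstrained One-bit Data Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baccelli and O'Reilly showed that an isotropic Poisson hyperplane tessellation of $\R^n$ confines its zero cell to a ball of fixed radius once its intensity is of order $n^{3/2}$, and not before. We give a short proof of their theorem, with better constants on both sides. A thinning argument shows that the highest vertex of the cell in a fixed direction has a gamma distributed norm. This is the lower bound, and averaging over the direction gives the upper bound. We also shorten the proof of their companion theorem for Poisson data.
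\end{abstract}
\maketitle

\section{Introduction and Motivations}

In one-bit compression, a signal $x\in\R^n$ is stored as the list of signs
\[
y_i=\mathrm{sign}(\langle u_i,x\rangle-t_i),
\]
which record its position relative to a family of hyperplanes. The signs identify only the cell that contains $x$. The worst possible reconstruction error is therefore the distance from $x$ to the farthest point of that cell. If the hyperplanes form a stationary and isotropic Poisson process, one may take $x=0$. The error is then the radius $R_M$ of the smallest ball about the origin containing the zero cell.

The main theorem of Baccelli and O'Reilly \cite[Theorem 3.1]{BO} says that, at intensity $\gamma_n$, this radius is of order $n^{3/2}/\gamma_n$ with high probability. Their proof is a first moment count of vertices. They dualize the cell to the convex hull of a Poisson point process and approximate this hull by beta prime polytopes. They then compute a facet probability from distributional results in \cite{KTZ}, pass to the limit, and apply Laplace's method. In related work, O'Reilly \cite{OR} studies the norm of a uniform random point of the centered cell.

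The proof given here counts no vertices. It looks at just one, the vertex $v_u$ that maximizes a fixed linear function $\langle\cdot,u\rangle$ on the cell. Add some independent hyperplanes and compute in two ways the probability that $v_u$ does not move. The result is the Laplace transform of $|v_u|$, which is that of a gamma law. Since $R_M\geq |v_u|$, the lower bound follows. The upper bound follows from the formula for the volume of a ball in polar coordinates. Beyond void probabilities, the only properties of Poisson processes that we use are superposition and thinning.

Both ingredients have a history. Gamma laws for figures determined by a given number of Poisson points or flats go back to Miles' complementary theorem, and were developed by M\o ller and Zuyev \cite{MZ}, Zuyev \cite{Zu}, and Baumstark and Last \cite{BL}. Lemma \ref{l:gamma} is an instance of this principle, and is a Poisson analogue of the beta law of Campi and Garatti \cite{CG} for random convex programs. We prove it directly, by a comparison in the style of the random sampling method of Clarkson and Shor \cite{CS}. Last and Molchanov \cite[Section 6]{LM} use thinning to obtain generating function identities for general stopping sets. The ball in the upper bound is a petal of the Voronoi flower of the cell, whose radial function is well known to be the support function of the cell (see, e.g., \cite{CD}). The contribution of this note is the observation that these two facts control $R_M$ from both sides.

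Section \ref{s:prelim} fixes the notation, and Subsection \ref{s:main} proves the main theorem. Subsection \ref{s:poi}, which is independent of it, treats the companion result \cite[Theorem 3.2]{BO} for Poisson data. Section \ref{s:comments} compares the conclusions with those of \cite{BO}. Theorem numbers and comparisons refer to the arXiv version of that paper.

\section{Preliminaries and Notation}\label{s:prelim}

Let $n\geq 2$. We write $|\cdot|$ for the Euclidean norm, $\kappa_n$ for the volume of the unit ball of $\R^n$, $\sigma$ for the uniform probability measure on $S^{n-1}$, and $a_+=\max(a,0)$. By Stirling's formula,
\begin{equation}\label{e:stirling}
\kappa_n^{1/n}\sim\sqrt{\frac{2\pi e}{n}},\qquad \frac{\kappa_{n-1}}{n\kappa_n}\sim\frac{1}{\sqrt{2\pi n}}.
\end{equation}
The gamma law with shape $n$ has density $t^{n-1}e^{-t}/\Gamma(n)$ on $(0,\infty)$. Its Laplace transform is $(1+s)^{-n}$ and its $n$-th moment is $n(n+1)\cdots(2n-1)$.

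\subsection{Poisson Hyperplane Tessellations}\label{s:PHT}

The stationary and isotropic Poisson hyperplane process $X$ with intensity $\gamma$ consists of the hyperplanes $\{x:\langle x,u_i\rangle=t_i\}$, $i\geq1$. Here $t_1<t_2<\cdots$ is a Poisson process of rate $2\gamma$ on $(0,\infty)$, and the normals $u_i$ are i.i.d.\ with law $\sigma$, independent of the $t_i$. This is the normalization of \cite{BO}.

We use superposition and thinning in the following form \cite[Chapters 3 and 5]{LP}. Let $X'$ be an independent process of the same kind with intensity $s\gamma$. Then $X\cup X'$ is such a process with intensity $(1+s)\gamma$. Given $X\cup X'$, its hyperplanes belong to $X$ independently, each with probability $1/(1+s)$.

\subsection{Zero cell}\label{s:zero}

The zero cell of $X$ and its radius are
\[
Z_0=Z_0(X)=\{x:\langle x,u_i\rangle\leq t_i\text{ for all }i\},\qquad R_M(Z_0)=\sup_{x\in Z_0}|x|.
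\]
The number of these inequalities that a fixed point $x$ violates is Poisson with mean $2\gamma\int\langle x,u\rangle_+\,\sigma(\dint u)$. Hence
\begin{equation}\label{e:void}
\PP(x\in Z_0)=e^{-c|x|},\qquad\text{where } c=\frac{2\gamma\kappa_{n-1}}{n\kappa_n}.
\end{equation}

Fix $u\in S^{n-1}$. Almost surely, $\langle\cdot,u\rangle$ has a \emph{unique maximizer} $v_u=v_u(X)$ on $Z_0$, and this point lies on \emph{exactly $n$ hyperplanes} of $X$. This is the usual general position statement. The normals are dense in the sphere, so $Z_0$ contains no ray and is bounded, and it is a polytope because $t_i\to\infty$. No $n+1$ hyperplanes have a common point, because any $n+1$ of the $t_i$ have a joint density. Finally, no edge of $Z_0$ is orthogonal to $u$, because $u$ is not in the span of any $n-1$ normals.

\section{Results}

For each $n$, let $X_n$ be the above process in $\R^n$ with intensity $\gamma_n\sim\rho n^{\alpha}$, where $\rho>0$ and $\alpha\in\R$. Let $Z_{0,n}$ be its zero cell and $c_n$ its constant in \eqref{e:void}. Fix $R>0$ and set
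\[
r_n=n^{3/2-\alpha}R,\qquad \rho_0=\frac{\sqrt{\pi}}{R\sqrt2}.
\]
By \eqref{e:stirling},
\begin{equation}\label{e:an}
a_n:=\frac{c_nr_n}{n}\longrightarrow\frac{\rho}{\rho_0}.
\end{equation}

\subsection{Farthest point with the same encoding}\label{s:main}

The following statement contains \cite[Theorem 3.1]{BO}, with $\rho_u=8\rho_0/e$ and with any $\rho_\ell\in(0,\rho_0)$.

\begin{theorem}\label{t:main}
If $\rho>8\rho_0/e$, then
\[
\lim_{n\to\infty}\PP\big(R_M(Z_{0,n})\geq n^{3/2-\alpha}R\big)=0.
\]
If $\rho<\rho_0$, then
\[
\lim_{n\to\infty}\PP\big(R_M(Z_{0,n})\leq n^{3/2-\alpha}R\big)=0.
\]
In both cases the convergence is exponentially fast.
\end{theorem}

Both halves come from one lemma, in which $n$ and $\gamma$ are fixed.

\begin{lemma}\label{l:gamma}
For each $u\in S^{n-1}$, the variable $c|v_u|$ has the gamma law with shape $n$.
\end{lemma}

\begin{proof}
Let $s>0$, and let $X'$ be independent of $X$ with intensity $s\gamma$. Put $w=v_u(X\cup X')$, and let $H_1,\dots,H_n$ be the hyperplanes of $X\cup X'$ through $w$. Almost surely,
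\[
v_u(X)\in Z_0(X')\iff v_u(X)=w\iff H_1,\dots,H_n\in X.
\]
The first equivalence holds because $Z_0(X\cup X')=Z_0(X)\cap Z_0(X')$ and maximizers are unique. For the second, if $v_u(X)=w$, then $w$ lies on $n$ hyperplanes of $X$, which can only be $H_1,\dots,H_n$. Conversely, if these all belong to $X$, then $Z_0(X)$ and $Z_0(X\cup X')$ coincide near $w$. So $w$ is a local maximizer of $\langle\cdot,u\rangle$ on the convex set $Z_0(X)$, and hence the global one.

Now compute the probability of the first event by conditioning on $X$ and applying \eqref{e:void} to $X'$. Compute that of the last event by conditioning on $X\cup X'$. This gives
\begin{equation}\label{e:laplace}
\E\, e^{-sc|v_u(X)|}=(1+s)^{-n},\qquad s>0,
\end{equation}
which identifies the law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Write $R_M=R_M(Z_{0,n})$, and let $h(u)=\max_{x\in Z_{0,n}}\langle x,u\rangle$. For each $u\in S^{n-1}$, almost surely,
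\[
0\leq h(u)\leq|v_u|\leq R_M.
\]

Let $x\in Z_{0,n}$ have norm $R_M$. The ball with diameter $[0,x]$ is the set of points $tu$ with $u\in S^{n-1}$ and $0\leq t\leq\langle x,u\rangle_+$. Computing its volume in polar coordinates and dividing by $\kappa_n$, we get
\[
\Big(\frac{R_M}{2}\Big)^n=\int_{S^{n-1}}\langle x,u\rangle_+^n\,\sigma(\dint u)\leq\int_{S^{n-1}}h(u)^n\,\sigma(\dint u).
\]
Take expectations. By $h(u)\leq|v_u|$ and Lemma \ref{l:gamma},
\[
\E\Big[\Big(\frac{c_nR_M}{2}\Big)^n\Big]\leq n(n+1)\cdots(2n-1)\leq\exp\int_n^{2n}\ln t\,\dint t=\Big(\frac{4n}{e}\Big)^n.
\]
Markov's inequality now gives
\begin{equation}\label{e:upper}
\PP(R_M\geq r_n)\leq\Big(\frac{8}{e\,a_n}\Big)^n,
\end{equation}
and the first claim follows from \eqref{e:an}.

If $\rho<\rho_0$, then $a_n<1$ for large $n$. By Markov's inequality and \eqref{e:laplace} with $s=1/a_n-1$,
\begin{equation}\label{e:lower}
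\PP(R_M\leq r_n)\leq\PP(c_n|v_u|\leq na_n)\leq e^{sna_n}(1+s)^{-n}=\big(a_ne^{1-a_n}\big)^n.
\end{equation}
Since $ae^{1-a}<1$ for $0<a<1$, the second claim also follows from \eqref{e:an}.
\end{proof}

\subsection{Farthest Poisson data point with the same encoding}\label{s:poi}

Now let the data be a stationary Poisson point process $N_n$, independent of $X_n$, with intensity $\lambda_n=n^{n(\alpha-1)}e^{n\lambda}$ for some $\lambda\in\R$. The typical data point sits at the origin. As in the proof of \cite[Theorem 3.2]{BO}, it is not itself counted, that is, we work under the reduced Palm distribution. By Slivnyak's theorem this is just the distribution of $N_n$. Put
\[
\PP_n^*=\PP(\,\cdot\mid N_n(Z_{0,n})>0),\qquad M_n=\max_{x\in N_n\cap Z_{0,n}}|x|.
\]
The next result is \cite[Theorem 3.2]{BO}, with the term $\ln 4$ in its exponent lowered to $1/e$.

\begin{theorem}\label{t:poi}
Assume $\rho<\rho^*:=e^{\lambda}\pi/\sqrt e$, and let $\beta=\lambda+\ln(R\sqrt{2\pi e})+1/e$.
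\begin{enumerate}
\item[(i)] If $R>\sqrt e/(e^\lambda\sqrt{2\pi})$, then $\rho_0<\rho^*$, and for $\rho>\rho_0$,
\[
\limsup_{n\to\infty}\frac1n\ln\PP_n^*(M_n\geq r_n)\leq\beta-\frac{\rho}{\rho_0}.
\]
\item[(ii)] This bound is negative if $\rho>\rho_0\max(\beta,1)$. For $R$ large enough, one has $\rho_0\max(\beta,1)<\rho^*$.
\item[(iii)] For $\rho<\rho_0$,
\[
\limsup_{n\to\infty}\frac1n\ln\PP_n^*(M_n\leq r_n)\leq\beta-\frac{\rho}{\rho_0}.
\]
\item[(iv)] This bound is negative if $\beta\leq0$, in particular if $R<(4e^\lambda\sqrt{2\pi e})^{-1}$.
\end{enumerate}
\end{theorem}

As in \cite{BO}, the numerator of each conditional probability is bounded by a first moment. For the denominator, we replace their second moment argument by a test of the nearest data point.

\begin{proof}
Let $d_n=(\lambda_n\kappa_n)^{-1/n}$. By \eqref{e:stirling} and \eqref{e:an},
\begin{equation}\label{e:dn}
\frac{r_n}{d_n}\to e^\lambda R\sqrt{2\pi e},\qquad \frac{c_nd_n}{n}\to\frac{\rho}{e\rho^*}<\frac1e.
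\end{equation}
The point of $N_n$ nearest to the origin has norm at most $d_n$ with probability $1-e^{-1}$. So, by \eqref{e:void},
\begin{equation}\label{e:denominator}
\PP(N_n(Z_{0,n})>0)\geq(1-e^{-1})\,e^{-c_nd_n}.
\end{equation}

Let $I=[r_n,\infty)$ in case (i) and $I=[0,r_n]$ in case (iii). For large $n$, the function $n-c_nt$ has constant sign on $I$ and modulus at least $n|1-a_n|>0$. Since $(t^ne^{-c_nt})'=(n-c_nt)t^{n-1}e^{-c_nt}$, the expected number of points of $N_n\cap Z_{0,n}$ with norm in $I$ is
\[
\lambda_nn\kappa_n\int_It^{n-1}e^{-c_nt}\,\dint t\leq\Big(\frac{r_n}{d_n}\Big)^n\frac{e^{-na_n}}{|1-a_n|}.
\]
This bounds $\PP(N_n(Z_{0,n})>0,\ M_n\in I)$. Dividing by \eqref{e:denominator} and using \eqref{e:an} and \eqref{e:dn} gives the bounds in (i) and (iii). The other assertions follow from the definitions of $\rho_0$, $\rho^*$ and $\beta$. For the last one in (ii), note that $\rho_0\max(\beta,1)=O(R^{-1}\ln R)$ as $R\to\infty$.
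\end{proof}

\section{Comments}\label{s:comments}

\subsection{Constants and Rates}

The thresholds obtained in \cite{BO} are $x_\ell\rho_0$ and $x_u\rho_0$, where $x_\ell<x_u$ are the roots of $\pi xe^{1-x}=1$. They compare with Theorem \ref{t:main} as follows.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & $\PP(R_M\leq r_n)\to0$ & $\PP(R_M\geq r_n)\to0$\\ \hline
Baccelli and O'Reilly & $\rho/\rho_0<x_\ell\approx0.13$ & $\rho/\rho_0>x_u\approx3.36$\\
Theorem \ref{t:main} & $\rho/\rho_0<1$ & $\rho/\rho_0>8/e\approx2.94$
\end{tabular}
\end{center}
\medskip

\noindent Neither argument decides what happens for $1\leq\rho/\rho_0\leq8/e$.

The proof in \cite{BO} also yields the exponent $\ln(\pi xe^{1-x})$, with $x=\rho/\rho_0$, for both tails. This is weaker than \eqref{e:lower}, but for large $x$ it is stronger than \eqref{e:upper}. It is not part of the statement of the theorem, but the vertex count behind it can also be recovered by thinning. As in Lemma \ref{l:gamma}, the vertices of $Z_0(X)$ that lie in $Z_0(X')$ are exactly the vertices of $Z_0(X\cup X')$ whose $n$ hyperplanes all belong to $X$. The isotropic zero cell has on average $2^{-n}n!\kappa_n^2$ vertices, whatever the intensity \cite[Section 10.4]{SW}. Therefore
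\[
\E\sum_{v\text{ vertex of }Z_0}e^{-sc|v|}=2^{-n}n!\kappa_n^2\,(1+s)^{-n},\qquad s>0.
\]
By uniqueness of Laplace transforms, the mean number of vertices of norm at least $r$ equals $2^{-n}n\kappa_n^2\int_{cr}^\infty t^{n-1}e^{-t}\,\dint t$. This is the formula derived in \cite{BO} from beta prime polytopes.

\subsection{One-Bit Compressed Sensing}

Lemma \ref{l:gamma} has a direct meaning for reconstruction. Consider the decoder that maximizes a fixed nonzero linear function over all points consistent with the observed bits. By stationarity, its error on any fixed signal is distributed as $G_n/c_n$, where $G_n$ has the gamma law with shape $n$. Since $G_n/n\to1$ in probability, the probability that this error exceeds $r_n$ tends to $0$ if $\rho>\rho_0$ and to $1$ if $\rho<\rho_0$. So $\rho_0$ is the exact threshold for this decoder.

\end{document}
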